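\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\dd}{\mf{d}}
\newcommand{\rr}{\mf{r}}
\newcommand{\s}{\mf{s}}
\newcommand{\n}{\mf{n}}
\newcommand{\m}{\mf{m}}
\newcommand{\h}{\mf{h}}
\newcommand{\kk}{\mf{k}}
\newcommand{\ii}{\mf{i}}
\newcommand{\uu}{\mf{u}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\on}{\operatorname}
\newcommand{\ad}{\on{ad}}
\newcommand{\Ad}{\on{Ad}}
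\newcommand{\ran}{\on{ran}}
\newcommand{\Mat}{\on{Mat}}
\newcommand{\hh}{\tfrac12}
\newcommand{\Cour}[1]{[\![#1]\!]}

\begin{document}

\title{The local structure of Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li-Bland and Meinrenken constructed a Courant algebroid $M\times\dd$ from any action of a quadratic Lie algebra $\dd$ with co-isotropic stabilizers. We prove a converse. If the inner product on $\dd$ may vary from orbit to orbit, then every holomorphic Courant algebroid has this form near a point whose isotropy Lie algebra has radical of dimension at most two. For every other isotropy Lie algebra there is a counterexample. The main step is a Levi decomposition for Courant algebroids, which holds in the smooth category as well if the Levi factor is compact. We also determine the symplectic leaves of the Poisson structure of an arbitrary Manin triple over $M$.
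\end{abstract}

\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Suppose that a quadratic Lie algebra $\dd$ acts on a manifold $M$, with co-isotropic stabilizers. Li-Bland and Meinrenken \cite{LM} showed that the Lie bracket of $\dd$ then extends to a Courant bracket on $M\times\dd$. A Manin triple in $\dd$ gives two transverse Dirac structures, whose Poisson structure is that of Lu--Yakimov \cite{LY}. Its symplectic leaves are identified in \cite{LM} under an additional condition on the anchor map.

In this paper we show that the construction of \cite{LM} is a local normal form. Say that a Courant algebroid $\A$ is \emph{of action type} if it has a frame spanning a finite-dimensional Lie algebra of sections. This is the construction just described, except that the inner product on $\dd$ may vary from orbit to orbit. Every point $m$ of the base has a quadratic \emph{isotropy Lie algebra} $\rr_m=\ker(\an_m)/\ran(\an_m^*)$. Our main result, Theorem \ref{th:main}, is that for a complex quadratic Lie algebra $\rr$,
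\begin{quote}
\emph{all holomorphic Courant algebroids are of action type near all points with isotropy $\rr$ if and only if the radical of $\rr$ has dimension $\le2$.}
\end{quote}
The `if' part also holds in the real-analytic category, and in the smooth category when the semisimple part of $\rr$ is compact. Compactness cannot be dropped (Example \ref{ex:smooth}), and we do not determine for which non-compact real forms the smooth statement survives. For semisimple isotropy we obtain an explicit list of normal forms, built from the action of $\mf{sl}_n\oplus\mf{sl}_n$ on $n\times n$ matrices.

The splitting theorem of Bischoff--Bursztyn--Lima--Meinrenken \cite{BBLM} reduces such questions to points where the anchor vanishes. At these points we prove a \emph{Levi decomposition}, with no restriction on the radical: a Levi factor of $\rr_m$ lifts to a Lie algebra of sections. For Poisson structures and Lie algebroids, results of this kind are due to Conn \cite{C1,C2}, Zung \cite{Z} and Monnier--Zung \cite{MZ}, who use fast convergence methods; Crainic--Fernandes \cite{CF} gave a geometric proof of Conn's smooth theorem. These results do not apply here, since $\A/\ran(\an^*)$ is in general not a vector bundle. Instead, we solve an elliptic equation on a compact group $K$ by the ordinary inverse function theorem. The equation comes from the Courant sigma model \cite{R2}, and we treat it by Kuranishi's method, which {\v S}evera--{\v S}ira{\v n} \cite{SS} used for the local integration of differential graded manifolds. The new difficulty is that $H^3(K)\neq0$, so that one of the field equations has no solution in general.

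We also improve the Poisson part of \cite{LM}. For any Manin triple over $M$, the symplectic leaves are locally the preimages of double cosets in a Lie group integrating $\rr_m$. The additional condition in \cite{LM} is the case of an open double coset.

Section \ref{sec:prelim} collects formulas for Courant algebroids in a frame. The Levi decomposition is proved in Section \ref{sec:levi}, and applied to normal forms in Section \ref{sec:action}. Section \ref{sec:counter} contains the counterexamples, and Section \ref{sec:manin} deals with Manin triples.

\section{Courant algebroids}\label{sec:prelim}

\subsection{Isotropy Lie algebras}
We work in the smooth, real-analytic or holomorphic category, with the conventions of \cite{LM}. Thus $\ad_X=\Cour{X,\cdot}$ is a derivation of the bracket and of the inner product, and
\begin{equation}\label{eq:axioms}
\begin{gathered}
\Cour{X,Y}+\Cour{Y,X}=\an^*\dr\la X,Y\ra,\qquad \an\circ\an^*=0,\\
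\Cour{X,\an^*\mu}=\an^*\mathcal L_{\an X}\mu,\qquad
\Cour{\an^*\mu,X}=-\an^*\iota_{\an X}\dr\mu .
\end{gathered}
\end{equation}
The bracket makes $\rr_m=\ker(\an_m)/\ran(\an_m^*)$ into a quadratic Lie algebra, acting linearly on the normal space $T_mM/\ran(\an_m)$. The following result is contained in \cite{BBLM}. We give a proof that covers all three categories.

\begin{lemma}\label{lem:split}
Near $m$, any Courant algebroid is a product of a standard Courant algebroid $\T U$ and a Courant algebroid whose anchor vanishes at $m$.
\end{lemma}
\begin{proof}
If $\an_m\ne0$, choose a function $t$ and a section $X$ with $\an(X)t=1$, and put $Y=\an^*\dr t$. Subtracting $\hh\la X,X\ra Y$ from $X$, we may assume that $X$ is isotropic. All brackets among $X,Y$ then vanish, so $\ad_X$ preserves their orthogonal. Its $\ad_X$-invariant sections are determined by their values on the level set of $t$ through $m$. They commute with $X,Y$ and are closed under the bracket, and hence define a Courant algebroid over this level set. This splits off a factor $\T I$ with $\dim I=1$. Now use induction.
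\end{proof}

\begin{lemma}\label{lem:radical}
A quadratic Lie algebra is an orthogonal sum of a semisimple ideal and an ideal whose radical $\n$ satisfies $\n^\perp\subset\n$. If $\dim\n\le2$, the second ideal is abelian.
\end{lemma}
\begin{proof}
The largest semisimple ideal is orthogonal to its centralizer $\rr_0$, which is a complement. In $\rr_0$, the module $\n^\perp\cong(\rr_0/\n)^*$ is a sum of minimal ideals. None of them is simple, so $\n^\perp\subset\n$. If $\dim \n\le2$, it follows that $\dim(\rr_0/\n)\le2$, so $\rr_0=\n$. The 3-form $\la[\cdot,\cdot],\cdot\ra$ on $\rr_0$ then vanishes.
\end{proof}

\subsection{Frames}
Let $M$ be open in a vector space $V$, and trivialize $\A=M\times\rr$ so that the inner product is constant. Write $\p$ for derivatives on $V$. For $u,v\in\rr$ put $c(u,v)=\Cour{u,v}$, so that $\la c(u,v),w\ra$ is skew-symmetric. Then
\begin{equation}\label{eq:bracket}
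\Cour{X,Y}=c(X,Y)+\p_{\an X}Y-\p_{\an Y}X+\an^*\la\dr X,Y\ra ,
\end{equation}
and the Courant axioms amount to $\an\an^*=0$ together with
\begin{gather}
[\an u,\an v]=\an\, c(u,v),\label{eq:anchor}\\
\sum_{\rm cyc}\big(c(u,c(v,w))+\p_{\an u}c(v,w)\big)=\an^*\dr\la c(u,v),w\ra \label{eq:jacobi}
\end{gather}
for $u,v,w\in\rr$; see \cite{R1}. For a 3-form $\gamma$, viewed as a bracket, let $J(\gamma)$ be the 4-form $\sum_{\rm cyc}\la\gamma(u,\gamma(v,w)),\cdot\ra$. It vanishes if $\gamma$ is decomposable, or if it lies in $\wedge^3$ of an isotropic subspace. Substitution in \eqref{eq:anchor}, \eqref{eq:jacobi} gives:

\begin{lemma}\label{lem:twist}
Suppose that the quadratic Lie algebra $\rr$ acts on $M$ with co-isotropic stabilizers, and let $\gamma$ be a function on $M$ with values in $\wedge^3\rr^*$. Then $c=[\cdot,\cdot]+\gamma$ defines a Courant algebroid, with the action as its anchor, if $\an\circ\gamma=0$ and $\dr_\rr\gamma+J(\gamma)=0$. Here $\dr_\rr$ is the Chevalley--Eilenberg differential with coefficients in functions on $M$.
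\end{lemma}

\subsection{Courant algebroids of action type}
\begin{definition}\label{def:action}
A Courant algebroid $\A\to M$ is \emph{of action type} if there is a Lie algebra $\dd$ and a trivialization $\sigma\colon M\times\dd\to\A$ with $\Cour{\sigma u,\sigma v}=\sigma[u,v]$ for $u,v\in\dd$.
\end{definition}

In this case $\an\circ\sigma$ is an action of $\dd$. By \eqref{eq:axioms}, the inner products $\beta_x(u,v)=\la\sigma u,\sigma v\ra_x$ are constant along its orbits. Each $\beta_x$ is invariant, and the stabilizer of $x$ is co-isotropic for $\beta_x$. If $\beta$ is constant, we have the Courant algebroid of \cite[\S4.1]{LM}. In general, $\A$ is the pull-back by $\beta$, in the sense of \cite[\S2.3]{LM}, of the tautological bundle of quadratic Lie algebras over the space of invariant inner products on $\dd$. One cannot insist on constant $\beta$: take $\dd$ simple, $\an=0$, and $\beta$ a non-constant multiple of the Killing form.

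\section{The Levi decomposition}\label{sec:levi}

\begin{theorem}\label{th:levi}
Let $\A\to M$ be a Courant algebroid, and $\s\subset\rr_m$ a semisimple subalgebra. In the smooth category, assume that $\s$ is compact. Then there is a linear map $\sigma$ from $\s$ to the sections of $\A$ near $m$, such that
\[ \Cour{\sigma u,\sigma v}=\sigma[u,v], \]
and such that $\sigma u|_m\in\ker(\an_m)$ represents $u$.
\end{theorem}

By Lemma \ref{lem:split} we may assume that $\A=M\times\rr$ as above, with $m=0\in V$, $\an_0=0$ and $\rr=\rr_m$. The real-analytic case is postponed to the end. Let $\kk=\s$ in the smooth case, and let $\kk$ be a compact real form of $\s$ in the holomorphic case. Let $K$ be the simply connected group with Lie algebra $\kk$, with a bi-invariant metric, and $\theta$ its left-invariant Maurer--Cartan form.

\subsection{Differential forms on $K$}
For $u\in\rr$, the operators $\mathcal L_{\an u}$ on vector fields and 1-forms, and $\ad_u$ on sections, have the form $\p_{\an u}+\varrho_x(u)$. Here $\varrho_x(u)$ is an endomorphism of $V$, $V^*$ and $\rr$, respectively. At $x=0$ these are representations of $\rr$. Consider triples
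\[ \phi\colon K\to M,\qquad \omega\in\Omega^1(K,\rr),\qquad P\in\Omega^2(K,V^*). \]
All coefficients $\an,c,\varrho$ and their derivatives are evaluated at $\phi$. Let $D=\dr+\varrho(\omega)$, acting on forms with values in $V$, $\rr$ or $V^*$, and put
\begin{align*}
F_0&=\dr\phi-\an\omega&&\in\Omega^1(K,V),\\
F_1&=\dr\omega+\hh c(\omega,\omega)-\an^*P&&\in\Omega^2(K,\rr),\\
F_2&=DP-\tfrac16\la(\p c)(\omega,\omega),\omega\ra&&\in\Omega^3(K,V^*).
\end{align*}

\begin{lemma}\label{lem:bianchi}
For any $\alpha\colon K\to V^*$,
\begin{enumerate}
\item[i)] $DF_0=-\an F_1$,
\item[ii)] $D(\an^*\alpha)=\an^*D\alpha+(\p_{F_0}\an^*)\alpha$,
\item[iii)] $DF_1=-\an^*F_2+\hh(\p_{F_0}c)(\omega,\omega)-(\p_{F_0}\an^*)P$,
\item[iv)] $D^2\alpha=\varrho(F_1)\alpha+(\p_{F_0}\varrho)(\omega)\alpha+\hh\la(\p c)(\omega,\omega),\an^*\alpha\ra-\varrho(\an^*\alpha)P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiate, and substitute $\dr\phi=\an\omega+F_0$. Put $\Omega=\dr\omega+\hh c(\omega,\omega)=F_1+\an^*P$. Equation \eqref{eq:anchor} gives $DF_0=-\an\Omega$, which is i). The identity $\Cour{u,\an^*\mu}=\an^*\mathcal L_{\an u}\mu$ reads $\p_{\an u}\an^*+\varrho(u)\an^*=\an^*\varrho(u)$, and gives ii). Next,
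\[ D\Omega=\hh(\p_{\dr\phi}c)(\omega,\omega)+\hh c(\omega,c(\omega,\omega))
=\tfrac16\an^*\la(\p c)(\omega,\omega),\omega\ra+\hh(\p_{F_0}c)(\omega,\omega) \]
by \eqref{eq:jacobi}. Together with ii), this is iii). Finally, $[\mathcal L_{\an u},\mathcal L_{\an v}]=\mathcal L_{\an c(u,v)}$ on 1-forms says that
\[ \big(\p_{\an u}\varrho(v)-\p_{\an v}\varrho(u)+[\varrho(u),\varrho(v)]\big)\alpha
=\varrho(c(u,v))\alpha+\la\p c(u,v),\an^*\alpha\ra . \]
Hence $D^2\alpha=\varrho(\Omega)\alpha+(\p_{F_0}\varrho)(\omega)\alpha+\hh\la(\p c)(\omega,\omega),\an^*\alpha\ra$. Differentiating $\an\an^*=0$ gives $\varrho(\an^*\mu)\alpha=-\varrho(\an^*\alpha)\mu$ for $\mu\in V^*$, and iv) follows.
\end{proof}

\subsection{The elliptic equation}
The equation $F_2=0$ is obstructed by $H^3(K)$. We shall solve $F_0=F_1=0$ by imposing a weaker condition on $F_2$, which forces only $\an^*F_2$ to vanish.

\begin{proposition}\label{prop:elliptic}
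There is an action of $K$ on a neighbourhood of $0$, and a linear map $\sigma$ from $\kk$ to sections over this neighbourhood, such that $\sigma u|_0=u$, the vector fields $\an(\sigma u)$ generate the action, and
$\Cour{\sigma u,\sigma v}-\sigma[u,v]\in\an^*\Omega^1$.
\end{proposition}
\begin{proof}
Replace $\an_x,c_x$ by $\epsilon^{-1}\an_{\epsilon x},\ c_{\epsilon x}$. This is a smooth family of Courant algebroids, including at $\epsilon=0$, and for $\epsilon\ne0$ it is the pull-back of $\A$ by a dilation. The representations $\varrho_0$ do not depend on $\epsilon$.

\emph{Step 1: Gauge-fixed solutions.} The connection $D_0=\dr+\varrho_0(\theta)$ is flat and trivializable, and it is unitary for $K$-invariant metrics on the coefficients. Write $D^*=\pm{*D*}$ for the codifferential formed with $D$, so that $D_0^*$ is the adjoint of $D_0$. Since $H^1(K)=H^2(K)=0$,
\begin{equation}\label{eq:hodge}
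\|\xi\|\le C(\|D_0\xi\|+\|D_0^*\xi\|)
\end{equation}
for forms of degree $1$ or $2$, in the $L^2$-norm. Let $\Pi$ be the Hodge projection onto the co-exact forms $\ran D_0^*$.

Fix $s>\hh\dim K+3$. Consider triples $(\phi,\omega-\theta,P)$ of Sobolev class $s$, with $\omega-\theta$ and $P$ co-exact, and the map
\[ \mathcal E_\epsilon(\phi,\omega-\theta,P)=\big(\phi(e),\ D_0^*F_0,\ D_0^*F_1,\ \Pi D^*F_2\big). \]
Its last three components are co-exact forms of Sobolev class $s-2$. It is a smooth, respectively holomorphic, map of Banach spaces near the origin, and depends smoothly on $\epsilon$. At the origin and for $\epsilon=0$, all $F_j$ vanish and the differential is
\[ (\dot\phi,\dot\omega,\dot P)\mapsto\big(\dot\phi(e),\ D_0^*D_0\dot\phi,\ D_0^*D_0\dot\omega,\ D_0^*D_0\dot P\big). \]
This is an isomorphism by Hodge theory. Hence for any small ball $\mathcal B$, and all sufficiently small $\epsilon$, the map $\mathcal E_\epsilon$ is a diffeomorphism from $\mathcal B$ onto a neighbourhood of $0$. Thus the solutions in $\mathcal B$ of
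\begin{equation}\label{eq:gauge}
D_0^*F_0=0,\qquad D_0^*F_1=0,\qquad \Pi D^*F_2=0
\end{equation}
form a family $(\phi_x,\omega_x,P_x)$, parametrized by $x=\phi(e)$ in a neighbourhood $U$ of $0$. For $\phi=0$ and $\omega=\theta$ we have $F_0=F_1=0$, and the third equation has a solution $P=O(\epsilon)$. Hence $\phi_0=0$ and $\omega_0=\theta$.

\emph{Step 2: $F_0$ and $F_1$ vanish.} Take a solution of \eqref{eq:gauge}, and let $\delta$ be the sum of $|\epsilon|$ and the radius of $\mathcal B$. Then $\an$, $\p c$, $P$, $F_2$ and the zeroth order operator $D-D_0$ are uniformly $O(\delta)$. The remaining coefficients in Lemma \ref{lem:bianchi} are bounded. Put
\[ G=\an^*F_2,\qquad H=D^*F_2,\qquad \nu=\|F_0\|+\|F_1\|+\|G\|+\|H\|. \]
By \eqref{eq:hodge}, \eqref{eq:gauge} and parts i), iii) of the Lemma,
\[ \|F_0\|\le C\delta\nu,\qquad \|F_1\|\le C\|G\|+C\delta\nu . \]
Since $\Pi H=0$, the 2-form $H$ is $D_0$-closed. Part iv) shows that $D^*H=\pm{*D^2*}F_2$ is bounded pointwise by $C\delta(|F_0|+|F_1|+|G|)$. Therefore
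\[ \|H\|\le C\|D_0^*H\|\le C\delta\nu . \]
Part ii), applied to $*F_2$, shows that $|D^*G-\an^*H|\le C\delta|F_0|$. Hence $\|D_0^*G\|\le C\delta\nu$. By iii) we have $\|G+D_0F_1\|\le C\delta\nu$, and so
\[ \|G\|^2\le|(D_0^*G,F_1)|+C\delta\nu^2\le C\delta\nu^2 . \]
Altogether $\nu\le C\sqrt\delta\,\nu$. We fix $\mathcal B$ and $\epsilon\neq0$ so small that this implies $\nu=0$.

\emph{Step 3: Equivariance.} The ball $\mathcal B$ and the equations \eqref{eq:gauge} are invariant under left translations of $K$. The pull-back of $(\phi_x,\omega_x,P_x)$ under translation by $k$ is therefore the solution with parameter $\phi_x(k)$. Thus $x\cdot k=\phi_x(k)$ is a right action on $U$. Define a section and a 1-form on $U$ by
\[ \sigma u|_x=\omega_x(u)|_e,\qquad \mu(u,v)|_x=P_x(u,v)|_e . \]
They are smooth, respectively holomorphic, since evaluation at $e$ is a bounded linear map. Moreover $\omega_x(u^L)=(\sigma u)\circ\phi_x$. The equation $F_0=0$ says that $\an(\sigma u)$ generates the action, and $F_1=0$ says that
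\[ \p_{\an\sigma u}\sigma v-\p_{\an\sigma v}\sigma u-\sigma[u,v]+c(\sigma u,\sigma v)=\an^*\mu(u,v). \]
The Proposition now follows from \eqref{eq:bracket}.
\end{proof}

\subsection{Proof of Theorem \ref{th:levi}}
Let $\mathcal N$ be the space of derivations $\ad_{\an^*\mu}$ with $\mu\in\Omega^1(U)$. By \eqref{eq:axioms} it is abelian, and $[\ad_{\sigma u},\cdot]$ acts on it by the Lie derivative of $\mu$. It is the quotient of $\Omega^1(U)$ by the closed $K$-invariant subspace of all $\mu$ with $\dr\mu(\an\,\cdot,\an\,\cdot)=0$. Thus $\mathcal N$ is a Fr\'echet space with a smooth action of $K$, and $H^2(\kk,\mathcal N)=0$. Indeed, a cocycle is an equivariant closed $\mathcal N$-valued 2-form on $K$. It is exact since $H^2(K)=0$, and a primitive may be averaged.

By the Proposition, $[\ad_{\sigma u},\ad_{\sigma v}]-\ad_{\sigma[u,v]}$ is such a cocycle. After adding to $\sigma$ a map into $\an^*\Omega^1(U)$, we may therefore assume that $u\mapsto\ad_{\sigma u}$ is a Lie algebra homomorphism. It integrates to an action of $K$ on $\A|_U$ by Courant automorphisms, which is the adjoint action on the fiber at $0$. Replace $\sigma u$ by
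\[ \int_K k\cdot\sigma(\Ad_{k^{-1}}u)\,\dr k . \]
This changes neither $\ad_{\sigma u}$ nor $\sigma u|_0$, and it makes $\sigma$ equivariant. The infinitesimal form of equivariance is $\Cour{\sigma u,\sigma v}=\sigma[u,v]$. In the holomorphic case, extend $\sigma$ complex linearly to $\s$.

In the real-analytic case, complexify, and choose $\kk$ and all metrics invariant under complex conjugation. By the uniqueness in Step 1, the map $\sigma$ of the Proposition commutes with conjugation. The correction term may be replaced by its real part, and averaging preserves reality. \qed

\section{Normal forms}\label{sec:action}

\subsection{The main theorem}
\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(a)] Let $\A\to M$ be a Courant algebroid, and suppose that the radical of $\rr_m$ has dimension $\le2$. In the smooth category, assume also that $[\rr_m,\rr_m]$ is compact. Then $\A$ is of action type near $m$.
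\item[(b)] Let $\rr$ be a complex quadratic Lie algebra whose radical has dimension $\ge3$. Then there is a holomorphic Courant algebroid with $\rr_m=\rr$ which is not of action type on any neighbourhood of $m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
The standard Courant algebroid has a commuting coordinate frame. By Lemma \ref{lem:split} we may thus assume $\an_m=0$. By Lemma \ref{lem:radical}, $\rr_m$ is an orthogonal sum $\s\oplus\mf z$ with $\s$ semisimple and $\mf z$ central, $\dim\mf z\le2$. Let $\sigma$ be as in Theorem \ref{th:levi}.

The orthogonal of the sections $\sigma(\s)$ is a $K$-equivariant bundle, and $K$ acts trivially on its fiber $\mf z$ at $m$. Averaging and the Gram--Schmidt process give an invariant frame $Z_i$ of this bundle with constant inner products. Then $\Cour{\sigma u,Z_i}=0$, and hence $\Cour{Z_i,\sigma u}=0$ by \eqref{eq:axioms}. Consequently
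\[ \la\Cour{Z_i,Z_j},\sigma u\ra=-\la Z_j,\Cour{Z_i,\sigma u}\ra=0 . \]
Moreover $\la\Cour{Z_i,Z_j},Z_k\ra$ is skew-symmetric in three indices that take at most two values. Hence $\Cour{Z_i,Z_j}=0$, and $\sigma(\s)$ together with the $Z_i$ is the required frame.
\end{proof}

Part (b) is proved in Section \ref{sec:counter}.

\subsection{Semisimple isotropy}
\begin{theorem}\label{th:list}
Let $\A$ be a holomorphic Courant algebroid with $\rr_m$ semisimple. Then $\A$ is isomorphic near $m$ to $\T\C^k\times(V\times\rr)$ near the origin, where
\[ \rr=\bigoplus_{i=1}^p(\mf{sl}_{n_i}\oplus\mf{sl}_{n_i})\oplus\bigoplus_{j=1}^q\s_j,\qquad
V=\prod_{i=1}^p\Mat_{n_i}\times\C^l . \]
The $i$-th summand acts on $\Mat_{n_i}$ by left and right multiplication, and the $\s_j$ are simple and act trivially. The inner product is $\lambda_i(\on{tr}\oplus-\on{tr})$ on the $i$-th summand and $\mu_j$ times the Killing form on $\s_j$, for nowhere vanishing invariant functions $\lambda_i,\mu_j$.

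For smooth $\A$ with $\rr_m$ compact semisimple the same holds over $\R$, with $\mf{su}_2\oplus\mf{su}_2$ acting on the quaternions in place of $\mf{sl}_{n}\oplus\mf{sl}_{n}$ acting on $\Mat_n$.
\end{theorem}
\begin{proof}
Assume $\an_m=0$. Theorem \ref{th:levi} gives a frame $\sigma$, and Bochner's averaging linearizes the action of $K$ on the base. Let $t\in S^2\rr$ be dual to the inner product at $m$. It is a sum of non-degenerate tensors $t_j$, one for each simple factor. The quadratic part of $\an\an^*=0$ says that $t$ acts as zero on $S^2V$.

If $V=V'\oplus V''$, then $t$ acts as zero on $V'\otimes V''$. Hence no simple factor acts non-trivially on both summands. It remains to treat an irreducible module $W_1\otimes\dots\otimes W_r$, where the $W_j$ are non-trivial modules of dimensions $n_j$ for distinct simple factors. The case $r=1$ is impossible, since $t_1$ acts on the square of a highest weight vector by a non-zero scalar. For $r\ge2$, write the module as $W_1\otimes W'$. Its symmetric square is
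\[ (S^2W_1\otimes S^2W')\oplus(\wedge^2W_1\otimes\wedge^2W'), \]
so $t_1$ is a scalar on $S^2W_1$ and on $\wedge^2W_1$. As its partial traces vanish, $t_1=\kappa_1(\tau_1-1/n_1)$, where $\tau_1$ is the flip and $\kappa_1\ne0$. This is a non-degenerate tensor on $\mf{sl}(W_1)$, so the first factor is $\mf{sl}(W_1)$. The same holds for all $j$.

On the symmetric square, the eigenvalues of $(\tau_1,\dots,\tau_r)$ are all sign vectors with product $1$. Changing two signs gives $\kappa_j+\kappa_k=0$ for $j\ne k$. Hence $r=2$, and then $n_1=n_2$. This determines $\rr$ and $V$.

Each $\beta_x$ is invariant, hence a multiple of the Killing form on each simple factor. Co-isotropy of the stabilizer of an invertible matrix makes the two multiples on $\mf{sl}_n\oplus\mf{sl}_n$ opposite. In the compact case, apply the above to the complexification. Each summand $\Mat_n$ is then self-conjugate, hence self-dual, which forces $n=2$.
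\end{proof}

\subsection{Contracting elements}
The action of $\rr_m$ on the normal space gives a second criterion, with no condition on the radical. Its proof follows the use of Euler-like vector fields in \cite{BBLM}. Call $z\in\rr_m$ \emph{contracting} if it is central, and if all eigenvalues of the linear vector field that it defines on $T_mM/\ran(\an_m)$ have negative real part.

\begin{proposition}\label{prop:contract}
In any of the three categories, if $\rr_m$ has a contracting element $z$, then $\A$ is of action type near $m$, with constant inner product.
\end{proposition}
\begin{proof}
Assume $\an_m=0$, and let $Z$ be a section with $Z_m=z$. In a frame, $\ad_Z=\p_{\an Z}+B$ with $B_m=\ad_z=0$. Near $m$ the flow $\varphi_t$ of $\an Z$ converges to $m$ as $t\to\infty$, exponentially and with all derivatives. Hence the fundamental solution of $\dot Y=-B(\varphi_t(x))Y$ converges with all derivatives in $x$, to an invertible limit. (In the real-analytic case, complexify.) It follows that each $u\in\rr_m$ extends to a unique section $\sigma u$ with $\ad_Z(\sigma u)=0$. The section $\Cour{\sigma u,\sigma v}$ is also annihilated by $\ad_Z$, so it equals $\sigma[u,v]$. The function $\la\sigma u,\sigma v\ra$ is invariant under the flow, so it is constant.
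\end{proof}

This applies, for instance, to the isotropy data along the closed orbit of the de Concini--Procesi compactification. There $\rr_m$ is the sum of two Cartan subalgebras, and acts on the normal space through the simple roots.

\section{Counterexamples}\label{sec:counter}
We now prove Theorem \ref{th:main}(b). The examples will have $m=0$ and $\an_0=0$, so that the Lie algebra $\dd$ in Definition \ref{def:action} would have to be $\rr$. The obstructions below persist under taking the product with a semisimple quadratic Lie algebra. By Lemma \ref{lem:radical} we may thus assume that the radical $\n$ contains $\n^\perp$.

Choose a Levi factor $\s$. Then $\m=(\s\oplus\n^\perp)^\perp$ is an $\s$-invariant complement to $\n^\perp$ in $\n$, and we identify it with the quadratic Lie algebra $\n/\n^\perp$. Thus $\rr=\s\oplus\m\oplus\n^\perp$ is a double extension in the sense of Medina--Revoy \cite{MR}. Let $\ii\supset\n^\perp$ be a maximal isotropic ideal of $\rr$, and put $\ell=\dim(\ii/\n^\perp)$. We distinguish three cases.

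\subsection{The case $\ell\ge3$}
Put $\h=\rr/\ii^\perp=\s\ltimes\uu$, where $\uu=\n/\ii^\perp$ has dimension $\ell$. We use the following theorem of Koszul and Hochschild \cite{K,H}: \emph{if $W$ is a finite-dimensional $\h$-module, then any class in $H^k(\h,W)$, $k>0$, that restricts to zero on $\s$ becomes zero in some finite-dimensional module containing $W$.} By Hochschild--Serre, $H^k(\uu,W)^\s$ embeds in $H^k(\h,W)$, and for $k>0$ it consists of such classes. Hence $H^k(\uu,I)^\s=0$ for $k>0$ whenever $I$ is injective in the category of locally finite $\h$-modules.

\begin{lemma}\label{lem:cocycle}
There is a finite-dimensional $\h$-module $V$ and a cocycle $\gamma\in Z^3(\h,V^*)$ whose pull-back to $\rr$ is not cohomologous to a cocycle with values in $(V^*)^\rr$.
\end{lemma}
\begin{proof}
Choose an exact sequence $0\to\C\to I^0\to I^1\to I^2\to X\to0$ of locally finite $\h$-modules, with the $I^j$ injective. For finite-dimensional $N$, the modules $I^j\otimes N$ are again injective. Hence
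\[ H^k(\uu,X\otimes N)^\s\to H^{k+3}(\uu,N)^\s \]
is bijective for $k>0$ and onto for $k=0$. By Poincar\'e duality, $H_p(\uu,X\otimes N)\cong H^{\ell-p}(\uu,X\otimes N\otimes\wedge^\ell\uu)$. Therefore $H_p(\uu,X\otimes N)^\s=0$ for $p<3$, while $H_3(\uu,X)^\s$ maps onto $H^\ell(\uu,\wedge^\ell\uu)=\C$.

Apply this with $N=H_q(\ii^\perp)$, in the Hochschild--Serre spectral sequence for $\ii^\perp\subset\n$. We find $H_3(\n,X)^\s\cong H_3(\uu,X)^\s\neq0$. Let $\zeta\in\wedge^3\n\otimes V_0$ be an $\s$-invariant cycle representing a non-zero class, where $V_0\subset X$ is a finite-dimensional submodule. Since $H_0(\uu,X)^\s=0$, we have $X=\h X$. So there is a finite-dimensional submodule $V\subset X$ with $V_0\subset\h V$.

The image of $\zeta$ in $H_3(\uu,V)^\s$ is non-zero. It thus pairs non-trivially with an $\s$-invariant cocycle $\gamma\in Z^3(\uu,V^*)$, which we extend by zero to a cocycle of $\h$. On the other hand, $\zeta$ pairs to zero with coboundaries, and with all cochains taking values in $(V^*)^\rr$.
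\end{proof}

Let $\rr$ act on $V$ through $\h$. The stabilizers contain $\ii^\perp$, so they are co-isotropic. Regard $\gamma$ as a linear function on $V$ with values in $\wedge^3\h^*=\wedge^3\ii$. Then Lemma \ref{lem:twist} defines a Courant algebroid with isotropy $\rr$ at $0$.

Suppose it has a frame $\sigma$ as in Definition \ref{def:action}, normalized by $\sigma u|_0=u$. Let $b(u,v)\in V^*$ be the linear part of $\la\sigma u,v\ra$, with symmetric and skew-symmetric parts $b^\pm$. Since $2b^+$ is the linear part of $\beta$, it is an invariant form with values in $(V^*)^\rr$. By \eqref{eq:bracket}, the linear part of $\la\Cour{\sigma u,\sigma v}-\sigma[u,v],w\ra=0$ is
\begin{multline*}
\gamma(u,v,w)+u\cdot b(v,w)-v\cdot b(u,w)+w\cdot b(u,v)\\
+b(u,[v,w])+b(v,[w,u])-b([u,v],w)=0 .
\end{multline*}
That is,
\begin{equation}\label{eq:obstruction}
\gamma+\dr_\rr b^-+b^+([\cdot,\cdot],\cdot)=0,
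\end{equation}
contradicting Lemma \ref{lem:cocycle}.

\subsection{The case $\ell\le2$, $\dim\m\ge3$}
By maximality of $\ii$, the module $\ii^\perp/\ii$ has no non-zero isotropic submodule. It is thus an orthogonal sum of irreducible modules. The radical acts on each of them by skew-symmetric scalars, that is, trivially. Hence the structure 3-form $c_0$ of $\m$ vanishes whenever two of its arguments lie in $\ii^\perp/\n^\perp$, a subspace of codimension $\ell\le2$. So $c_0=i_1\wedge i_2\wedge u$ with $i_1,i_2\in\ii/\n^\perp$. In particular, $c_0$ is decomposable and $\la c_0,c_0\ra=0$.

If $c_0\ne0$, let $V_1=\on{End}(\m)$ and $c_x=\wedge^3(1+x)\,c_0$. If $c_0=0$, let $V_1=\m^3$ and $c_x=x_1\wedge x_2\wedge x_3$. In both cases $x\mapsto c_x$ is an $\s$-equivariant family of decomposable 3-forms, and $\la c_x,c_x\ra$ is not identically zero. Let $\rr$ act through $\rr/\n=\s$ on $V=V_1\times\on{End}(\s)$, by left multiplication on the second factor. Put $\gamma=c_x-c_0$, extended by zero on $\s\oplus\n^\perp$.

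Then $\an\circ\gamma=0$. The cochain $\gamma$ is $\s$-basic, and is pulled back from $\rr/\n^\perp=\s\ltimes\m$. Hence $\dr_\rr\gamma+J(\gamma)$ vanishes if an argument lies in $\s\oplus\n^\perp$. On $\m$ it equals $J(c_x)-J(c_0)=0$. Thus Lemma \ref{lem:twist} applies.

At a generic point $x$ the stabilizer is $\n$, and the isotropy Lie algebra is $(\m,c_x)$. It contains a copy of $\mf{sl}_2$, namely the support of $c_x$, whose coroot $h$ satisfies
\[ \la h,h\ra=-4/\la c_x,c_x\ra . \]
This is unbounded as $x\to0$. In a Courant algebroid of action type this cannot happen. There, any $\mf{sl}_2$ in an isotropy Lie algebra lifts to the stabilizer in $\dd$, by Levi's theorem. Up to inner automorphisms, $\dd$ contains only finitely many copies of $\mf{sl}_2$. So $\beta_x(h,h)$ is bounded near $0$.

\subsection{The case $\dim\m\le2$}
Here $\s\ne0$, since $\dim\n\ge3$. The Lie algebra $\m$ is abelian and $\s$ acts trivially on it. Hence $\rr=\s[\varepsilon]/(\varepsilon^2)\oplus\m$. On the summand belonging to a simple factor of $\s$, the inner product has the form $B(u,v)\lambda(fg)$ for $u\otimes f$, $v\otimes g$. Here $B$ is the Killing form and $\lambda$ is a linear form on the span of $1,\varepsilon$. Replace the relation $\varepsilon^2=0$ by $\varepsilon^2=x$. For small $x\in\C$ this gives a bundle of quadratic Lie algebras, that is, a Courant algebroid with zero anchor. Its fibers over $x\ne0$ are reductive, while $\rr$ is not. Hence it is not of action type. This completes the proof of Theorem \ref{th:main}. \qed

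\subsection{The smooth category}
\begin{example}\label{ex:smooth}
Let $\rr=\mf{sl}_4(\R)\oplus\overline{\mf{sl}_4(\R)}$ act on $M=\Mat_4(\R)$. Let $K_\pm\cong\on{SU}(2)$ be the two normal subgroups of $\on{SO}(4)$, identified by conjugation with an element of $\on{O}(4)$. Choose a closed 3-form on $\on{SO}(4)$ with integrals $1$ over $K_+$ and $0$ over $K_-$. Let $\alpha$ be its pull-back to $\{\det>0\}$ under polar decomposition. Let $f$ be smooth, with $f(t)=0$ for $t\le0$ and $f(t)>0$ for $t>0$. On bounded sets the derivatives of $\alpha$ grow at most like negative powers of $\det$. So $f(\det)\alpha$ extends smoothly by zero. It is closed along the orbits, and Lemma \ref{lem:twist} applies to $\gamma=f(\det)\,\alpha(\an\,\cdot,\an\,\cdot,\an\,\cdot)$.

Over a leaf $O=\{\det=t\}$ with $t>0$, the result is an exact Courant algebroid $\T O^{(\eta)}$. Suppose that there is a frame $\sigma$ near $0$ as in Definition \ref{def:action}, with $\sigma u|_0=u$. Write $\sigma u=(u_O,\nu_u)$ and $b(u,v)=\nu_u(v_O)$. The condition on $\sigma$ gives \eqref{eq:obstruction} again, with $\eta(u_O,v_O,w_O)$ in place of $\gamma$ and with $2b^+=\beta$. On the first $\mf{sl}_4(\R)$, the form $\beta$ is a multiple of the trace form. Hence $\eta$ has equal integrals over the orbit maps of its subgroups $K_\pm$. At small multiples of the identity matrix, these maps are homotopic in $O$ to those of the linear action. The untwisted Courant algebroid has equal periods by the same argument, and the twist changes just one of them, by $\pm f(t)$. This is a contradiction. Thus compactness is needed in Theorems \ref{th:levi} and \ref{th:main}(a).
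\end{example}

\section{Manin triples}\label{sec:manin}
Let $(\A,E,F)$ be a Manin triple over $M$, that is, a Courant algebroid with two transverse Dirac structures. Its Poisson structure is given by $\pi^\sharp=\an\circ\on{pr}_F\circ\,\an^*$.

\subsection{Constant Manin triples}
\begin{proposition}
Suppose that $\an_m=0$, and that each of $E_m,F_m$ contains a contracting element of $\dd=\A_m$. Then $(\A,E,F)$ is isomorphic near $m$ to $(M\times\dd,M\times E_m,M\times F_m)$, for an action of $\dd$ with co-isotropic stabilizers. In particular, $\pi$ is a Lu--Yakimov Poisson structure near $m$.
\end{proposition}
\begin{proof}
Let $z_1\in E_m$ and $z_2\in F_m$ be contracting. In the proof of Proposition \ref{prop:contract}, any subbundle preserved by $\ad_Z$ is spanned by $\ad_Z$-invariant sections, by the same argument. It is therefore constant in the frame $\sigma$. Take first for $Z$ a section of $F$ extending $z_2$, so that $F$ is constant. Since $z_1$ is central, $\ad_{\sigma z_1}$ preserves $F$. The section $Z'=\on{pr}_E(\sigma z_1)$ differs from $\sigma z_1$ by a section of $F$, so $\ad_{Z'}$ preserves both $E$ and $F$. Now use the frame defined by $Z'$.
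\end{proof}

\subsection{Symplectic leaves}
We work in the smooth category, and make no assumption on $\rr_m$. The leaves of $E$ and $F$ through $m$ meet transversally inside the leaf of $\A$. Let $Y$ be the component of their intersection containing $m$. Let $\mf l_E,\mf l_F\subset\rr_m$ be the images of $E_m\cap\ker(\an_m)$ and $F_m\cap\ker(\an_m)$. They are Lagrangian subalgebras. Choose a Lie group $R$ integrating $\rr_m$, and let $L_E,L_F$ be the corresponding connected subgroups.

\begin{theorem}\label{th:leaves}
There is a neighbourhood $U$ of $m$ in $Y$ and a map $\psi\colon U\to R$ with $\psi(m)=e$, transverse to the double cosets $L_F\,r\,L_E$, such that the symplectic leaves of $U$ are the components of the preimages of these double cosets. The leaf through $y\in U$ has codimension
\[ \dim\big(\mf l_E\cap\Ad_{\psi(y)^{-1}}\mf l_F\big) \]
in $Y$.
\end{theorem}
\begin{proof}
The quotient $A=\an^{-1}(TY)/\ran(\an^*)$ is a transitive Lie algebroid over $Y$, with isotropy algebras $\rr_y$. The parts of $E,F$ lying over $TY$ are transitive Lie algebroids as well, and map to $A$. Since transitive Lie algebroids are locally trivial \cite[\S8.2]{M}, they have flat connections over a small ball $U$. Use the connection of $E$ to trivialize $A|_U=TU\times\rr_m$. Then the image of $E$ is $TU\times\mf l_E$.

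The connection of $F$ becomes $v\mapsto(v,\vartheta(v))$ with $\dr\vartheta+\hh[\vartheta,\vartheta]=0$. Thus $\vartheta=\psi^*\theta^L$ for a map $\psi\colon U\to R$ with $\psi(m)=e$. The image of $F\cap\ker(\an)$ is parallel for $\dr+\ad_\vartheta$, so it equals $\Ad_{\psi^{-1}}\mf l_F$.

A vector $v$ lies in $\ran\pi^\sharp$ exactly if it has lifts to $E$ and $F$ that differ by an element of $\ran(\an^*)$. This means that $v\in TY$ and
\[ \vartheta(v)\in\mf l_E+\Ad_{\psi^{-1}}\mf l_F . \]
The right hand side is the tangent space to the double coset, in left trivialization. Finally, any element of $\ker(\an)$ is a difference of elements of $E$ and $F$ with the same anchor $v\in TY$. Hence $\rr_m=\vartheta(TY)+\mf l_E+\Ad_{\psi^{-1}}\mf l_F$, which is the transversality. The formula for the codimension follows by taking orthogonals.
\end{proof}

The condition under which \cite[\S3.4, \S5.1]{LM} identify the symplectic leaves with the manifolds $Y$ is
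\[ \ker(\an)=\ran(\an^*)+(\ker(\an)\cap E)+(\ker(\an)\cap F). \]
At $m$ it says that $\mf l_E+\mf l_F=\rr_m$, that is, that the double coset is open. For homogeneous spaces with Lagrangian stabilizers one has $\rr_m=0$, and Theorem \ref{th:leaves} reduces to \cite[Corollary 2.9]{LY}.

\end{document}
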